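\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Np}{N^{\mathrm{pearl}}}

\begin{document}
\title{Curves in $E\times\PP^1$, periods and Feynman integrals}
\author{Claude}
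\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, Goldner and Markwig expressed generating series of Gromov--Witten
invariants of $E\times\PP^1$ as sums of Feynman integrals over graphs called
pearl chains. We give a short direct proof, without the degeneration formula,
relative invariants or tropical curves. Pearl chains arise as dual graphs of
stable maps to $\PP^1$, and their multiplicities count the solutions of
equations $s^w=t^\ell$, one for each edge. The proof also corrects the
statement. To obtain Gromov--Witten invariants one has to allow cycles of length
two. The sum without them counts the maps with smooth source.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Gromov--Witten invariants of $E\times\PP^1$ and Feynman integrals}
Let $E$ be an elliptic curve and fix integers $d_2,g\ge1$. Let $N_{(d_1,d_2,g)}$
be the Gromov--Witten invariant counting connected curves of genus $g$ in
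$E\times\PP^1$, of degree $d_1$ over $E$ and $d_2$ over $\PP^1$, through
$n=2d_2+g-1$ points. We prove (see Theorem~\ref{thm-main}) that
\begin{equation}\label{eq-main}
\sum_{d_1}N_{(d_1,d_2,g)}\,q^{d_1}=\sum_{\cP}\frac{1}{|\Aut(\cP)|}\,I_{\cP}(q).
\end{equation}
Here $\cP$ runs over a finite set of bipartite graphs, the \emph{pearl chains} of
type $(d_2,g)$, and $I_\cP$ is the Feynman integral known from Dijkgraaf's mirror
theorem for elliptic curves \cite{Dij}.

Equation~\eqref{eq-main} is the main result of B\"ohm, Goldner and Markwig
\cite[Corollary~4.8]{BGM}, up to one necessary correction. Their Definition~3.1
forbids cycles of length two in a pearl chain, and with this restriction
\eqref{eq-main} is false. For $d_1=d_2=g=1$, the curves to be counted are the
unions of a fibre of each projection. Two of them pass through two general
points, so $N_{(1,1,1)}=2$. But the only possible graph is a cycle of length two.
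In the proof of \cite[Lemma~3.6]{BGM}, such a cycle is discarded as a separate
connected component. However, a cover of a fibre $E\times\{y\}$ can be attached
to the rest of the curve at a node, and it then contributes to the connected
invariant.

We prove both valid forms of the statement, for all $d_2$ and $g$. The sum over
all pearl chains gives the Gromov--Witten invariants. The sum exactly as in
\cite{BGM} counts the maps with smooth source (Corollary~\ref{cor-smooth}).

\subsection{Degenerations, tropical curves and Fock spaces}
The proof in \cite{BGM} passes to relative invariants of $\PP^1\times\PP^1$ by
the degeneration formula \cite{Li}, to tropical curves by a correspondence
theorem, and to graphs by the floor decomposition of Brugall\'e and Mikhalkin
\cite{BM}. Blomme \cite{Blo} extended the tropical approach to other ruled
surfaces over $E$.

Two further results are close to \eqref{eq-main}. Cooper and Pandharipande
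\cite[Theorem~3]{CP} write the disconnected invariants of $E\times\PP^1$ as a
trace on a Fock space, and the two terms of their operator correspond to the two
colours of a pearl chain. Oberdieck and Pixton \cite{OP} write the
Gromov--Witten classes of $E$ as graph sums of double ramification cycles. Both
results rest on relative Gromov--Witten theory and the degeneration formula.

\subsection{Overview of the proof}
We take $E=\CC^*/t^{n\ZZ}$ with $t$ small and list the stable maps through the
points $(t^a,y_a)$, $a=1,\dots,n$. Such a map consists of a stable map $h$ to
$\PP^1$ and a map $u$ to $E$. We take limits of $h$ only, so the target never
degenerates, and we record $u$ by the differential $\omega=u^*(dz/z)$.

The integral of $\omega$ between two marked points has size at least $|\log t|$,
while its $L^2$-norm is only $O(|\log t|^{1/2})$. So nodes must form between the
marked points as $t\to0$, and a count of components shows that the limit of $h$
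is a pearl chain. Near this limit, the smoothing parameters $s_k$ of the nodes
are coordinates. The map $u$ exists if and only if $s_k^{w_k}=t^{\ell_k}$ for
every edge $k$, up to units. This system has $\prod w_k$ simple solutions, and
summing over all $w_k$ and $\ell_k$ gives the Feynman integral.

Several ingredients have earlier sources. Spreading the points along $E$ is the
idea behind floor diagrams. Lang \cite{Lang} constructs maps from differentials
with integer periods on degenerating curves in his proof of Mikhalkin's
approximation theorem. Goujard and M\"oller \cite{GM} obtain Feynman integrals by
cutting torus covers along cylinders. Lemma~\ref{lem-neck} is classical
\cite{Fay,HN}, and Proposition~\ref{prop-Feynman} is the bijection of
\cite{BBBM,BGM1}. We include the short proofs of both.

\subsection{Refinements and limitations}
As in \cite{BGM}, Equation~\eqref{eq-main} holds graph by graph, and its
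combinatorial part holds with arbitrary leaking and multidegree. Tropical curves
in the cylinder, which are the intermediate objects of \cite{BGM}, are not
needed here, and we make no claims about them.

\subsection{Organization of this paper}
Section~\ref{sec-maps} states the general facts we use. In
Section~\ref{sec-pearl} we count stable maps in terms of pearl chains.
Section~\ref{sec-Feynman} turns this count into Feynman integrals.

\section{Stable maps and periods}\label{sec-maps}

\subsection{Gromov--Witten invariants of $E\times\PP^1$}
Throughout, $n=2d_2+g-1$ and $r=2(d_2+g-1)$. The marked points of a curve are
called $p_1,\dots,p_n$. The stack $\Mbar=\Mbar_{g,n}(E\times\PP^1,(d_1,d_2))$ of
stable maps with connected source has virtual dimension $2n$, and
\[
N_{(d_1,d_2,g)}=\int_{[\Mbar]^{\mathrm{vir}}}\prod_{a=1}^n\ev_a^*(\mathrm{pt}).
\]
We use three standard facts.
\begin{enumerate}
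\item[(F1)] The stack of stable maps of fixed genus and class to a smooth
projective variety is a proper Deligne--Mumford stack. Its dimension at each
point is at least the virtual dimension. Where it is smooth of that dimension,
the virtual class is the fundamental class. Gromov--Witten invariants do not
change under deformation of the target \cite{BeMa,Beh,BF,LT}.
\item[(F2)] The space $\Mbar_{0,m}(\PP^1,1)$ is a smooth variety
\cite[Theorem~2]{FP}.
\item[(F3)] Near a node, a family of nodal curves of genus $g$ has the form
$\xi\eta=s$, where $s$ is a holomorphic function on the base. The sections of the
dualizing sheaves of the fibres form a vector bundle of rank $g$, the Hodge
bundle, which is compatible with base change \cite[Chapter~X]{ACG}.
\end{enumerate}
Suppose that a fibre $Z$ of $\ev:\Mbar\to(E\times\PP^1)^n$ is finite and reduced.
Then the tangent spaces of $\Mbar$ along $Z$ have dimension at most $2n$. By
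(F1), $\Mbar$ is smooth of dimension $2n$ there, $\ev$ is \'etale along $Z$, and
\begin{equation}\label{eq-count}
N_{(d_1,d_2,g)}=\sum_{f\in Z}\frac1{|\Aut(f)|}.
\end{equation}

\subsection{Integrals across nodes}
Consider a family of marked nodal curves over a small neighbourhood of a point
$0$, with central fibre $C_0$. For each node $k$ of $C_0$, choose a \emph{neck}
$\{\xi_k\eta_k=s_k,\ |\xi_k|,|\eta_k|<2\}$ with $|s_k|<1$. We take the necks
disjoint from each other and from the marked points. For $\omega$ in the Hodge
bundle, put
\[
\rho_k(\omega)=\frac1{2\pi i}\oint_{|\xi_k|=1}\omega .
\]
This number changes sign when $\xi_k$ and $\eta_k$ are exchanged. By Stokes'
theorem it vanishes if the node $k$ is \emph{separating}, i.e.\ disconnects
$C_0$. If $s_k=0$, it is the residue of $\omega$ at the node.

Let $\gamma$ be a path in $C_0$ between two marked points. Assume that it crosses
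the nodes in a set $K$ once each, from the $\xi_k$-branch to the $\eta_k$-branch,
and crosses no other node. It extends to the nearby fibres, uniquely up to
homotopy and turns around the necks.

\begin{lemma}\label{lem-neck}
There is a holomorphic function $R_\gamma$ on the Hodge bundle, linear on its
fibres, such that every $\omega$ without poles satisfies
\[
\int_\gamma\omega=\sum_{k\in K}\rho_k(\omega)\log s_k+R_\gamma(\omega).
\]
Terms with $\rho_k(\omega)=0$, in particular those with $s_k=0$, are omitted. The
branch of $\log s_k$ records the turns around the neck.
\end{lemma}

\begin{proof}
In a neck, a holomorphic section of the Hodge bundle is $d\xi/\xi$ times a power
series in $\xi$ and $\eta$. Using $\xi\eta=s$, we can write it as
\[
\rho\,\frac{d\xi}{\xi}+A(\xi)\,d\xi+B(\eta)\,d\eta,
\]
where $\rho$, $A$ and $B$ depend holomorphically on the point of the base. Its
integral from $\xi=1$ to $\eta=1$ is
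$\rho\log s+\int_1^sA\,d\xi+\int_s^1B\,d\eta$, and the last two terms are
holomorphic. Along the rest of $\gamma$ the family is smooth, so the integral
over that part is holomorphic too. Apply this to a frame of the Hodge bundle and
extend linearly.
\end{proof}

\section{Pearl chains}\label{sec-pearl}

\subsection{Pearl chains and their curlings}
\begin{definition}
A \emph{pearl chain} of type $(d_2,g)$ is a connected graph with $d_2$ white and
$d_2+g-1$ black vertices, such that the two ends of each edge have different
colours and each black vertex has valence two. Cycles of length two are allowed.
Automorphisms preserve colours and act on both vertices and edges. A pearl chain
is \emph{numbered} if its vertex set is $\{1,\dots,n\}$. Isomorphisms of numbered
pearl chains must preserve the numbers.
\end{definition}

A pearl chain has $r$ edges and first Betti number $g$. If $\Gamma$ is numbered,
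then $\Aut(\Gamma)$ is generated by the exchanges of two parallel edges.

\begin{definition}\label{def-curling}
A \emph{curling} of a numbered pearl chain $\Gamma$ assigns to each edge $k$ a
direction, say from $a_k$ to $b_k$, an integer \emph{weight} $w_k\ge1$, and an
integer $m_k$ such that
\[
\ell_k:=b_k-a_k+nm_k>0 .
\]
Its \emph{multiplicity} is $\prod w_k$, its \emph{multidegree} is $(w_km_k)_k$,
and its \emph{degree} is $d=\sum w_km_k$. Its \emph{leaking} $v_a$ at a vertex
$a$ is the total outgoing weight minus the total incoming weight. It is
\emph{balanced} if all $v_a$ vanish. We write $\Np_{\Gamma,d}$ for the number of
balanced curlings of degree $d$, counted with multiplicity.
\end{definition}

Since $\sum w_k\ell_k=nd-\sum a\,v_a$, there are finitely many curlings of given
degree and leaking. Curlings are the curled pearl chains of \cite{BGM}: the
vertex $a$ is sent to $a\in\RR/n\ZZ$, and the edge $k$ runs with expansion factor
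$w_k$ along an arc of length $\ell_k$, which passes the base point $\frac12$
exactly $m_k$ times.

\subsection{Pearl chains as stable maps to $\PP^1$}
Fix distinct points $y_1,\dots,y_n\in\PP^1$. Let $Y\subset\Mbar_{g,n}(\PP^1,d_2)$
be the closed substack of maps $h$ with $h(p_a)=y_a$ for all $a$. The virtual
dimension of $\Mbar_{g,n}(\PP^1,d_2)$ is $r+n$. So by (F1), $Y$ is proper and has
dimension at least $r$ at each point.

\begin{construction}
A numbered pearl chain $\Gamma$ defines a point $h_\Gamma$ of $Y$ as follows. For
each white vertex $a$, take a copy of $\PP^1$, mapped by the identity and marked
at $p_a=y_a$. For each black vertex $b$, take a sphere contracted to $y_b$, with
a marked point $p_b$ and one further point for each of the two edges at $b$.
\begin{itemize}
\item If these edges lead to different white vertices, glue the two points to the
point $y_b$ on the corresponding copies of $\PP^1$.
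\item If they lead to the same white vertex, glue the two points to an auxiliary
contracted sphere, and attach that sphere to the point $y_b$ on the corresponding
copy of $\PP^1$.
\end{itemize}
Each edge of $\Gamma$ gives one node, which we call an \emph{edge node}. All other
nodes are separating. The map $h_\Gamma$ determines $\Gamma$, and
$\Aut(h_\Gamma)=\Aut(\Gamma)$.
\end{construction}

\begin{lemma}\label{lem-shape}
Let $h:C\to\PP^1$ be a point of $Y$. Suppose that no two marked points lie on the
same irreducible component, or on two components that meet at a separating node.
Then $h=h_\Gamma$ for a numbered pearl chain $\Gamma$.
\end{lemma}

\begin{proof}
Let $W\le d_2$ be the number of irreducible components that are not contracted by
$h$. Each of them carries at most one marked point. Let $K_1,\dots,K_B$ be the
connected components of the union of the contracted ones. Each $K_j$ also carries
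at most one marked point, because the $y_a$ are distinct. Hence $n\le W+B$.

Suppose that $K_j$ has arithmetic genus $g_j$ and meets the rest of $C$ in
$e_j\ge1$ nodes. Stability gives $g_j+e_j\ge2$. Let $\delta$ be the sum of the
geometric genera of the non-contracted components, plus the number of nodes that
lie on no $K_j$. Then
\[
g-1=\delta-W+\sum_{j=1}^B(g_j+e_j-1)\ \ge\ B-W ,
\]
and therefore
\[
n\le W+B\le 2W+g-1\le 2d_2+g-1=n .
\]
So equality holds everywhere. The non-contracted components are $d_2$ disjoint
spheres of degree one, each with a marked point. There are $d_2+g-1$ curves
$K_j$, each with a marked point, and $(g_j,e_j)$ is $(0,2)$ or $(1,1)$.

In the first case, $K_j$ is a sphere with three special points. It is attached to
two different components, since a component of degree one has only one point over
$h(K_j)$. In the second case, $K_j$ is a stable curve of genus one with two
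special points, and it is attached at a separating node. By hypothesis, its two
special points lie on different components. The only such stable curve is a cycle
of two spheres. These are the two cases of the construction.
\end{proof}

Let $S_\Gamma$ be the base of the universal deformation of $h_\Gamma$ in $Y$, with
origin $0$. We take the $S_\Gamma$ so small that the quotients
$[S_\Gamma/\Aut(\Gamma)]$ are disjoint neighbourhoods of the points $h_\Gamma$ in
$Y$.

\begin{lemma}\label{lem-coord}
The smoothing parameters $s_1,\dots,s_r$ of the edge nodes identify a
neighbourhood of $0$ in $S_\Gamma$ with a neighbourhood of $0$ in $\CC^r$.
\end{lemma}

\begin{proof}
As $\dim_0S_\Gamma\ge r$, it suffices to show that $(s_1,\dots,s_r)$ is injective
on the tangent space at $0$. A first-order deformation in the kernel keeps the
edge nodes. Separating them, we obtain a deformation of one piece for each vertex.

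The piece of a black vertex $b$ is a contracted sphere with three special points.
It stays contracted, and its image stays at $y_b$ because it contains $p_b$. So
it does not deform, and the images of the edge nodes do not move.

The piece of a white vertex is a point of some $\Mbar_{0,m}(\PP^1,1)$. The images
of its $m$ points are now fixed, and no three of them coincide. Over the open set
where no three coordinates coincide, the evaluation map
$\Mbar_{0,m}(\PP^1,1)\to(\PP^1)^m$ is bijective, since two points with the same
image must lie on one contracted sphere with three special points. By (F2) it is
an isomorphism there. So the white pieces do not deform either.
\end{proof}

\subsection{Counts of stable maps and curlings}
For $0<t<1$, put $T=-\log t$ and $E_t=\CC^*/t^{n\ZZ}$, and let $z$ be the
coordinate on $\CC^*$. The area of $E_t$ with respect to $dz/z$ is $2\pi nT$. Let
$Z_t$ be the fibre of $\ev$ for $E_t\times\PP^1$ over the points
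\[
(t^a,y_a),\qquad a=1,\dots,n .
\]
Write a point of $Z_t$ as $f=(u,h)$. The map $u$ to $E_t$ contracts every
rational component, so $h$ is itself stable and lies in $Y$. The form
$u^*(dz/z)$ has no poles, and it determines $u$ because $u(p_1)$ is fixed. Let
$Z_{t,\Gamma}\subset Z_t$ be the part where $h$ lies in $[S_\Gamma/\Aut(\Gamma)]$.

\begin{theorem}\label{thm-count}
Fix $d_1$. If the $S_\Gamma$ are small enough, then for all sufficiently small
$t$ the fibre $Z_t$ is finite and reduced, it is the disjoint union of the
$Z_{t,\Gamma}$, and
\[
\sum_{f\in Z_{t,\Gamma}}\frac1{|\Aut(f)|}=\frac{\Np_{\Gamma,d_1}}{|\Aut(\Gamma)|}.
\]
\end{theorem}

To prepare the proof, direct the edges of $\Gamma$ in any way. For an edge $k$
from $a_k$ to $b_k$, let $\xi_k$ be the neck coordinate on the side of $a_k$. Let
$\gamma_k$ be a path from $p_{a_k}$ to $p_{b_k}$ that crosses the edge node $k$
and no other edge node.

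The $r$ circles $|\xi_k|=1$ cut each curve over $S_\Gamma$ into pieces
$C_a\ni p_a$ of genus zero. By Stokes' theorem on these pieces, the numbers
$\rho_k(\omega)$ are balanced at every vertex. The balanced vectors in $\CC^r$
form a space of dimension $g$. On the central fibre, a form with all $\rho_k=0$
has no poles, so it vanishes because all components are rational. After shrinking
$S_\Gamma$, we can therefore assume that
\begin{equation}\label{eq-Hodge}
\text{on each fibre, }\omega\mapsto(\rho_k(\omega))_k
\text{ is an isomorphism onto the balanced vectors.}
\end{equation}

Let $c$ be a balanced curling of $\Gamma$, and use its directions. Let $u$ be a
map from the curve over $s\in S_\Gamma$ to $E_t$ with $u(p_a)=t^a$ for all $a$.
We say that $u$ has \emph{type} $c$ if $\omega=u^*(dz/z)$ satisfies
\begin{equation}\label{eq-type}
\rho_k(\omega)=w_k\quad\text{and}\quad\exp\int_{\gamma_k}\omega=t^{\ell_k}
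\qquad\text{for all edges }k.
\end{equation}
A map has at most one type.

\begin{lemma}\label{lem-equations}
There are nowhere vanishing holomorphic functions $U_k$ on $S_\Gamma$, depending
on $c$ but not on $t$, such that the curve over $s$ has a map of type $c$ if and
only if
\begin{equation}\label{eq-system}
s_k^{w_k}\,U_k(s)=t^{\ell_k}\qquad\text{for all edges }k.
\end{equation}
This map is unique, and its degree is the degree of $c$.
\end{lemma}

\begin{proof}
By \eqref{eq-Hodge}, there is a unique holomorphic section $\omega_c$ of the Hodge
bundle with $\rho_k(\omega_c)=w_k$. Put $U_k=\exp R_{\gamma_k}(\omega_c)$. If $u$
has type $c$, then $u^*(dz/z)=\omega_c$. So $u$ is unique, and \eqref{eq-system}
follows from Lemma~\ref{lem-neck}.

Conversely, let $s$ solve \eqref{eq-system}. Then all edge nodes are smoothed, so
$\omega_c$ has no poles, and it satisfies \eqref{eq-type} by Lemma~\ref{lem-neck}.
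Its periods on $C_a$ lie in $2\pi i\ZZ$, since the boundary circles generate
$H_1(C_a,\ZZ)$. Hence
\[
u_a=t^a\exp\int_{p_a}\omega_c
\]
is a single-valued function $C_a\to\CC^*$. On the $k$-th circle we have
$u_{a_k}/u_{b_k}=t^{a_k-b_k+\ell_k}=t^{nm_k}$. So the $u_a$ glue to a map $u$ to
$E_t$ of type $c$. By Stokes' theorem,
\begin{align*}
2\pi nT\deg u&=\sum_a\int_{C_a}d\log|u_a|\wedge\im\omega_c\\
&=\sum_k\oint_{|\xi_k|=1}\log\Bigl|\frac{u_{b_k}}{u_{a_k}}\Bigr|\,\im\omega_c
=\sum_k nm_kT\cdot2\pi w_k .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-limit}
Fix $d_1$ and the $S_\Gamma$. If $t$ is small enough, then every $(u,h)\in Z_t$
lies in some $Z_{t,\Gamma}$, and $u$ has the type of a balanced curling of
$\Gamma$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(u_t,h_t)$ for a sequence $t\to0$. As $Y$ is
proper, we may assume that $h_t$ converges to some $h_0:C_0\to\PP^1$ in $Y$. We
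view the source curves as fibres of the universal deformation of $h_0$. The form
$\omega_t=u_t^*(dz/z)$ satisfies
\[
\frac i2\int\omega_t\wedge\overline{\omega_t}=2\pi nd_1T .
\]
Choose a small disc in the smooth part of each component of $C_0$, and extend the
discs to the nearby fibres. Integrating $\frac i2\omega\wedge\overline\omega$ over
these discs only gives a continuous hermitian metric on the Hodge bundle. In this
metric $\omega_t$ has norm $O(\sqrt T)$. Hence $\rho_k(\omega_t)$ and
$R_\gamma(\omega_t)$ are $O(\sqrt T)$, for every node $k$ and every fixed path
$\gamma$. The period $2\pi i\rho_k(\omega_t)$ lies in $2\pi i\ZZ+nT\ZZ$, so
$\rho_k(\omega_t)$ is an integer for small $t$.

Let $\gamma$ lead from $p_a$ to $p_b$, with $a\ne b$. Then
$\exp\int_\gamma\omega_t=t^\ell$ for an integer $\ell\equiv b-a\pmod n$, and in
particular $\ell\ne0$. Taking real parts in Lemma~\ref{lem-neck} gives
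\begin{equation}\label{eq-estimate}
\ell\,T=\sum_{k\in K}\rho_k(\omega_t)\log\frac1{|s_k|}+O(\sqrt T).
\end{equation}
For small $t$ the sum cannot vanish, so $\gamma$ crosses a non-separating node. By
Lemma~\ref{lem-shape}, $h_0=h_\Gamma$ for some $\Gamma$.

Now apply \eqref{eq-estimate} to $\gamma_k$. Only the edge node $k$ can contribute
to the sum, so $\rho_k(\omega_t)\ne0$ for small $t$. Direct the edge so that
$w_k=\rho_k(\omega_t)$ is positive. Then the sum is positive, and so is the
integer $\ell_k=\ell$. The $w_k$ are balanced by \eqref{eq-Hodge}. These data form
a balanced curling, and $u_t$ has that type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
For a balanced curling $c$ of $\Gamma$, the functions
$\tilde s_k=s_kU_k^{1/w_k}$ are coordinates near $0$ by Lemma~\ref{lem-coord}. In
these coordinates, \eqref{eq-system} reads
\[
\tilde s_k^{\,w_k}=t^{\ell_k},\qquad k=1,\dots,r.
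\]
Shrink $S_\Gamma$ so that the $\tilde s_k$ are coordinates on all of it, for each
of the finitely many $c$ of degree $d_1$. For small $t$, the system of each such
$c$ then has exactly $\prod w_k$ solutions in $S_\Gamma$, and all are simple.

By Lemmas~\ref{lem-equations} and~\ref{lem-limit}, the $Z_{t,\Gamma}$ cover $Z_t$,
and there are exactly $\Np_{\Gamma,d_1}$ pairs $(s,u)$ with $s\in S_\Gamma$ that
define a point of $Z_t$. The quotient of this set of pairs by $\Aut(\Gamma)$ is
$Z_{t,\Gamma}$. This gives the formula.

Finally, consider a first-order deformation of $(s,u)$ in $Z_t$. The periods of
$\omega=u^*(dz/z)$ lie in a fixed lattice and the points $u(p_a)$ do not move, so
\eqref{eq-type} continues to hold. Hence $\omega$ remains equal to $\omega_c$, and
$s$ remains a solution of \eqref{eq-system}. As this solution is simple, $s$ does
not move, and then neither does $u$. So $Z_t$ is reduced.
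\end{proof}

\section{Generating series and Feynman integrals}\label{sec-Feynman}

\subsection{Feynman integrals}
\begin{definition}
The \emph{propagator} is the series
\[
P(x,q)=-\sum_{w\ge1}wx^w-\sum_{w,m\ge1}w\,(x^w+x^{-w})\,q^{wm}.
\]
Let $\Omega$ be a total order on the vertices of a pearl chain $\cP$. We regard it
as a numbering, and write $a(k)<b(k)$ for the ends of the edge $k$. For
$v\in\ZZ^n$, set
\[
I^v_{\cP,\Omega}(q_1,\dots,q_r)=\Coef_{[x_1^{v_1}\cdots x_n^{v_n}]}
\prod_{k=1}^rP\bigl(x_{a(k)}/x_{b(k)},\,q_k\bigr).
\]
The \emph{Feynman integral} of $\cP$ is
$I_\cP(q)=\sum_\Omega I^0_{\cP,\Omega}(q,\dots,q)$, where the sum runs over all
$n!$ orders.
\end{definition}

These series are also path integrals. Put $x=e^{2\pi i\zeta}$ and
$q=e^{2\pi i\tau}$. For $|q|<|x|<1$, the Fourier expansion of the Weierstrass
function \cite[Theorem~I.6.2]{Sil} says that
\[
P(x,q)=\frac1{4\pi^2}\,\wp(\zeta,\tau)+\frac1{12}E_2(q),\qquad
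E_2(q)=1-24\sum_{w,m\ge1}wq^{wm}.
\]
Choose small real numbers $\varepsilon_1>\dots>\varepsilon_n$ and put
$x_a=e^{2\pi i\zeta_a}$. Integrating the product of the propagators over the paths
$\zeta_a\in i\varepsilon_a+[0,1]$ extracts its constant coefficient
$I^0_{\cP,\Omega}$.

\subsection{Generating series as sums of Feynman integrals}
For a pearl chain $\cP$, let $N^\cP_{(d_1,d_2,g)}$ be the number of maps in those
$Z_{t,\Gamma}$ for which $\Gamma$ is a numbering of $\cP$. Here $t$ is small and
each map $f$ has weight $1/|\Aut(f)|$.

\begin{theorem}\label{thm-main}
For every elliptic curve $E$ and all $d_2,g\ge1$, Equation~\eqref{eq-main} holds,
the sum being over all pearl chains of type $(d_2,g)$. More precisely,
$N_{(d_1,d_2,g)}=\sum_\cP N^\cP_{(d_1,d_2,g)}$, and
\[
\sum_{d_1}N^\cP_{(d_1,d_2,g)}\,q^{d_1}=\frac1{|\Aut(\cP)|}\,I_\cP(q).
\]
\end{theorem}

\begin{corollary}\label{cor-smooth}
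Let $N^{\mathrm{sm}}_{(d_1,d_2,g)}$ be the number of stable maps with smooth source
through $n$ general points of $E\times\PP^1$, for general $E$. Then
$\sum_{d_1}N^{\mathrm{sm}}_{(d_1,d_2,g)}q^{d_1}$ equals the right-hand side of
\eqref{eq-main}, summed over the pearl chains without cycles of length two.
\end{corollary}

It remains to expand the propagators. We do so with arbitrary leaking, as in
\cite[Theorem~4.13]{BGM}.

\begin{proposition}\label{prop-Feynman}
Let $\Gamma$ be the pearl chain $\cP$ numbered by $\Omega$. The coefficient of
$q_1^{\alpha_1}\cdots q_r^{\alpha_r}$ in $I^v_{\cP,\Omega}$ is the number of
curlings of $\Gamma$ with leaking $v$ and multidegree $\alpha$, counted with
multiplicity.
\end{proposition}

\begin{proof}
For an edge with ends $a<b$, we have
\[
-P(x_a/x_b,q)=\sum_{w\ge1,\,m\ge0}w\,(x_a/x_b)^wq^{wm}
+\sum_{w\ge1,\,m\ge1}w\,(x_b/x_a)^wq^{wm}.
\]
The first sum lists the choices in Definition~\ref{def-curling} with direction
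from $a$ to $b$, and the second lists those with direction from $b$ to $a$. Since
$r$ is even, the product over all edges has one term for each curling, namely
$\prod_kw_k\cdot\prod_ax_a^{v_a}\cdot\prod_kq_k^{w_km_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By (F1) we may take $E=E_t$. The first equality then follows from
\eqref{eq-count} and Theorem~\ref{thm-count}. Each numbering $\Gamma$ of $\cP$
arises, up to isomorphism, from $|\Aut(\cP)|/|\Aut(\Gamma)|$ orders $\Omega$. So
Theorem~\ref{thm-count} and Proposition~\ref{prop-Feynman} give
\[
\sum_{d_1}N^\cP_{(d_1,d_2,g)}q^{d_1}
=\sum_\Gamma\frac1{|\Aut(\Gamma)|}\sum_{d_1}\Np_{\Gamma,d_1}q^{d_1}
=\frac1{|\Aut(\cP)|}\sum_\Omega I^0_{\cP,\Omega}(q,\dots,q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-smooth}]
If $\Gamma$ has no cycle of length two, then all nodes of $h_\Gamma$ are edge
nodes. By \eqref{eq-system}, the maps in $Z_{t,\Gamma}$ have smooth source.

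If a black vertex $b$ lies on a cycle of length two, let $D$ be a small disc
around $y_b$. For every stable map $h$ near $h_\Gamma$, the component of
$h^{-1}(D)$ containing $p_b$ has genus one and degree one over $D$. So it cannot
be smooth.

Both conclusions persist for nearby stable maps. Since $\ev$ is proper, and
\'etale along $Z_t$, the number of maps with smooth source is constant over an
open set of point configurations in $E_t\times\PP^1$. It is therefore the number
for general points. That number is a constructible function of the $j$-invariant,
and the curves $E_t$ have infinitely many $j$-invariants. Now apply
Theorem~\ref{thm-main}.
\end{proof}

\begin{example}
For $d_2=g=1$, the only pearl chain is a cycle of length two. It has two
automorphisms and two orders, and each order contributes
$2\sum_{w,m\ge1}w^2m\,q^{wm}$. Hence $N_{(d,1,1)}=2d\sigma(d)$, where $\sigma(d)$
is the sum of the divisors of $d$. Indeed, one of the two points lies on a fibre
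$\PP^1$. The other lies on one of $\sigma(d)$ pointed covers of $E$, which can be
attached to that fibre in $d$ ways.

For $d_1=d_2=g=2$, two pearl chains contribute. The first joins the two white
vertices by three paths, which must have weights $2,1,1$. It gives five curlings
of multiplicity $4$, so $N^{\mathrm{sm}}_{(2,2,2)}=20$. The second is a cycle of
length four with a cycle of length two attached, and it contributes another $20$.
Thus $N_{(2,2,2)}=40$.
\end{example}

\end{document}
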